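\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
\def\ff{{\mathcal F}}
\def\mm{{\mathcal M}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}

\begin{document}
\title{Uniqueness of phase retrieval from two measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many masks $m_j\in L^\infty(\R^d)$ are needed for the coded diffraction
patterns $|\ff[m_jf]|$ to determine every $f\in L^2(\R^d)$ up to a constant phase
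factor. Jaming and Rathmair gave three masks on the line and $2d+1$ masks in
dimension $d$.

We show that on the line the two masks $e^{-\cosh t}$ and $e^{t-\cosh t}$ suffice.
This number is optimal. In higher dimensions we give four explicit positive masks,
whatever the value of $d$.

We then turn to masks of modulus one, for which the measurements are unitary. We show
that $8$ explicit masks of this kind suffice on the line, and $48$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A detector usually records the intensity of a wave and loses its phase. The task of
recovering a signal from such data is called phase retrieval, and a survey can be found
in \cite{GKR}. This article is about the number of Fourier intensities that are needed
when nothing is known about the signal except that it has finite energy.

\subsection{Problem setting}
We write $\T=\{c\in\C:|c|=1\}$ and use the unitary Fourier transform
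\[
\hat f(\xi)=\ff f(\xi)=\int_{\R^d}f(t)e^{-2\pi i t\cdot\xi}\,dt .
\]
A \emph{mask} is a function $m\in L^\infty(\R^d)$, and $|\ff[mf]|$ is the corresponding
\emph{coded diffraction pattern} of $f$. We call $m$ a \emph{phase mask} if $|m|=1$,
that is, if $f\mapsto\ff[mf]$ is unitary.

\begin{definition}
The masks $m_1,\dots,m_N$ \emph{do phase retrieval} on $L^2(\R^d)$ if any
$f,g\in L^2(\R^d)$ with
\[
|\ff[m_jf]|=|\ff[m_jg]|\quad\text{a.e.},\qquad j=1,\dots,N,
\]
satisfy $g=cf$ for some $c\in\T$.
\end{definition}

The same words are used for any family of operators in place of $f\mapsto\ff[m_jf]$.
Note that the masks are fixed in advance and have to work for all signals. Our goal is
to make $N$ small.

\subsection{Motivation and earlier work}

\subsubsection{Diffractive Imaging}
Masks are a standard way of removing the ambiguities of a single diffraction pattern;
see \cite{CLS,Fa} for random masks in finite dimension. On the whole of $L^2(\R)$,
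Jaming and Rathmair \cite{JR} proved that the three masks
\[
e^{-\pi t^2},\qquad 2\pi t\,e^{-\pi t^2},\qquad (1-2\pi t)e^{-\pi t^2}
\]
do phase retrieval. The first two alone do not separate $f$ from $\overline{f(-\cdot)}$.
Treating one variable at a time, they obtained $2d+1$ masks on $\R^d$. Liehr
\cite[Theorem 1.5]{Li} later showed that the translates $e^{-\pi(t-\lambda)^2}$,
$\lambda\in\Lambda$, do phase retrieval exactly when $\Lambda$ lies in no arithmetic
progression. This gives further triples, and it rules out all pairs of such translates.
To our knowledge, three is the smallest number obtained so far on the line, and no bound
independent of $d$ was known.

Two patterns are known to be enough under a support condition. The exponential filter
method of optics \cite{Wa,WFB} compares $|\hat f|$ with $|\ff[e^{-at}f]|$ for compactly
supported $f$, and Mallat and Waldspurger \cite{MW} proved a uniqueness theorem of this
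type for signals supported in a half-line. The data are then the moduli of a holomorphic
function on two parallel lines. For general entire functions such data leave a periodic
ambiguity, which is studied in \cite{AW,Li,We}.

\subsubsection{Quantum Mechanics}
When $T$ is unitary, $|Tf|^2$ is the distribution of an observable in the state $f$.
Wright conjectured that $(\Id,\ff,T)$ does phase retrieval for some unitary $T$, see
\cite{Vo}. Liehr, Omer, Pineau and Taylor \cite{LOPT} have just proved more: there is a
unitary $U$ for which the pair $(\Id,U)$ does phase retrieval. Their $U$ is an infinite
product of rotations on $L^2(\{0,1\}^{\mathbb N})$, carried over to $L^2(\R)$ by a lattice
isomorphism. It is not built to commute with translations, and so it does not provide
masks.

The masks of \cite{JR,Li}, for their part, give operators that are far from unitary. For
the most classical phase masks, the chirps $e^{ist^2}$, Fang and Hou \cite{FH} showed that
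no finite family does phase retrieval. We know of no earlier finite family of phase masks
that does.

\subsection{Contribution of this paper}
Our main result determines the minimal number of masks on the line and removes the
dependence on the dimension. Throughout, $\Gamma(y)=e^{-\pi|y|^2}$ in any number of
variables. For $d\ge2$ we put $n=d-1$, write the points of $\R^d$ as
$(x,y)\in\R\times\R^n$, and denote the moment curve by
\[
p(x)=(x,x^2,\dots,x^n).
\]

\begin{theorem}\label{th:main}
Let $\gamma_1(t)=e^{-\cosh t}$ and $\gamma_2(t)=e^{t-\cosh t}$.
\begin{enumerate}[\rm(i)]
\item The two masks $\gamma_1,\gamma_2$ do phase retrieval on $L^2(\R)$.
\item For every $d\geq2$, the four masks
\[
\gamma_j(x)\Gamma(y),\qquad \gamma_j(x)\Gamma\bigl(y-p(x)\bigr),\qquad j=1,2,
\]
do phase retrieval on $L^2(\R^d)$. For $d=2$ three masks suffice.
\item In no dimension does a single mask do phase retrieval.
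\end{enumerate}
\end{theorem}

\begin{remark}
These masks are positive Schwartz functions. In particular, the two commuting positive
self-adjoint operators $f\mapsto\ff[\gamma_j\ff^{-1}f]$ do phase retrieval on $L^2(\R)$,
where \cite{JR,Li} use three self-adjoint operators. Since the masks decay faster than
any exponential, the squared patterns are real analytic, and it is enough to know them on
a small ball.
\end{remark}

Part (i) starts from the exponential filter method. The new point is that a mask without
zeros can replace the support condition, provided that it decays fast enough to make a
Stieltjes moment problem determinate. The rate we use is critical: for $b>0$ and
$m(t)=e^{-\cosh bt}$, the pair $(m,e^tm)$ does phase retrieval if and only if $b\ge1$
(Remark \ref{rk:threshold}). Part (ii) comes from a general principle, by which $N$ masks
on the line always yield $2N$ masks on $\R^d$.

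Our second result concerns unitary measurements.

\begin{theorem}\label{th:phase}
For $a\in\R$ let $\beta_a(t)=\dfrac{t-a-i}{t-a+i}$, and let
$\nu_\pm(t)=e^{i\Gamma(t\mp1)}$.
\begin{enumerate}[\rm(i)]
\item The eight phase masks
\begin{equation}\label{eq:eight}
1,\quad\beta_0,\quad\beta_1,\quad\beta_0\beta_1,\quad
\nu_+,\quad\nu_+\beta_0,\quad\nu_-,\quad\nu_-\beta_0
\end{equation}
do phase retrieval on $L^2(\R)$.
\item For every $d\ge2$, the $48$ phase masks
\[
\mu(x)\,\omega(y)\,e^{2\pi i\varepsilon\, p(x)\cdot y},
\]
with $\mu$ in \eqref{eq:eight}, $\omega\in\{1,e^{i\Gamma},e^{i\Gamma^2}\}$ and
$\varepsilon\in\{0,1\}$, do phase retrieval on $L^2(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $Q$ and $P=-i\,d/dt$ be position and momentum. Up to a change of scale,
$|\ff[e^{i\theta}f]|^2$ is the distribution of $P+\theta'(Q)$ in the state $f$. Hence eight
observables $P+V_j(Q)$, with explicit bounded real analytic $V_j$, determine every pure
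state. By \cite{FH} no finite number would do if the $V_j$ were linear. We use more
observables than \cite{LOPT}; the gain lies in their form.
\end{remark}

All our statements concern uniqueness, and we make no claim about stability. Among the
numbers of masks above, only the one in Theorem \ref{th:main}\,(i) is shown to be optimal.

\medskip

Section \ref{sec:pos} contains the proof of Theorem \ref{th:main} and Section
\ref{sec:phase} that of Theorem \ref{th:phase}. The only result they share is Lemma
\ref{lem:slice}.

\section{Positive Masks}\label{sec:pos}

\subsection{Two Measurements}
For $f\in L^2(\R)$ and $z\in\C$, set
\[
L_f(z)=\int_\R f(t)e^{-\cosh t}e^{zt}\,dt.
\]
We first show that $L_f$ cannot vanish along a progression of step $2$. This is a form of
Hardy's uniqueness criterion for the Stieltjes moment problem \cite{Ha}, and we include
the classical argument.

\begin{lemma}\label{lem:moments}
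The function $L_f$ is entire of order at most $1$. If there is $z_0\in\C$ such that
$L_f(z_0+2k)=0$ for all integers $k\geq0$, then $f=0$.
\end{lemma}

\begin{proof}
We have $\cosh t\ge e^{|t|}/2$, and $r|t|-e^{|t|}/4\le r\log(4r)$ for $r\ge1$. For
$|z|\le r$ the integrand is therefore bounded by the integrable function
$(4r)^r|f(t)|\exp(-e^{|t|}/4)$. This proves the first assertion.

Put $u(t)=f(t)e^{-\cosh t}e^{z_0t}$. Then $u(t)\exp(\delta e^t)$ is integrable for every
$\delta<1/2$, so that
\[
\Phi(\lambda)=\int_\R u(t)\cos(\lambda e^t)\,dt
\]
is holomorphic in the strip $|\Im\lambda|<1/2$. For $|\lambda|<1/2$ the same bound allows us
to integrate the cosine series term by term:
\[
\Phi(\lambda)=\sum_{k\ge0}\frac{(-1)^k\lambda^{2k}}{(2k)!}L_f(z_0+2k)=0.
\]
Thus $\Phi$ vanishes on $\R$. But on $\R$ it is the cosine transform of the function
$u(\log s)/s$, which belongs to $L^1(0,\infty)$. Hence $u=0$ and $f=0$.
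\end{proof}

We can now prove Theorem \ref{th:main}\,(i). The periodicity obtained at the start of the
proof is well known, see \cite{Li,MW,We}.

\begin{proposition}\label{prop:two}
If $f,g\in L^2(\R)$ satisfy $|\ff[\gamma_jf]|=|\ff[\gamma_jg]|$ for $j=1,2$, then $g=cf$
for some $c\in\T$.
\end{proposition}

\begin{proof}
If one of $f,g$ is zero then so is the other, so we assume that neither is. Since
\[
\ff[\gamma_1f](\xi)=L_f(-2\pi i\xi),\qquad \ff[\gamma_2f](\xi)=L_f(1-2\pi i\xi),
\]
we have $|L_f|=|L_g|$ on the lines $\Re z=0$ and $\Re z=1$. The meromorphic function
$W=L_g/L_f$ then satisfies
\[
W(z)\overline{W(-\bar z)}=1\qquad\text{and}\qquad W(z)\overline{W(2-\bar z)}=1,
\]
because each left-hand side is meromorphic and equals $1$ on one of the two lines.
Comparing the two identities gives $W(z+2)=W(z)$.

If $W$ had a zero at $z_0$, then $L_g$ would vanish on $z_0+2\Z$. If it had a pole at
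$z_0$, then $L_f$ would vanish on that set. Lemma \ref{lem:moments} excludes both cases.
So $L_f$ and $L_g$ have the same zeros with the same multiplicities. As they have order at
most $1$, Hadamard's factorization theorem gives $W(z)=ce^{\alpha z}$ with
$c,\alpha\in\C$.

From $|W|=1$ on the imaginary axis we get $c\in\T$ and $\alpha\in\R$, and then $|W(1)|=1$
forces $\alpha=0$. Thus $\ff[\gamma_1g]=c\,\ff[\gamma_1f]$, and $g=cf$ since $\gamma_1>0$.
\end{proof}

\subsection{Optimality}
The next statement is Theorem \ref{th:main}\,(iii).

\begin{proposition}
For every $m\in L^\infty(\R^d)$ there are linearly independent $f,g\in L^2(\R^d)$ with
$|\ff[mf]|=|\ff[mg]|$.
\end{proposition}

\begin{proof}
This is clear if $m=0$. Otherwise $|m|\ge\delta>0$ on a set $E$ of finite positive
measure. The function $\mathbf 1_E*\mathbf 1_E$ has positive integral, so $E\cap(a-E)$ has
positive measure for some $a\in\R^d$. A hyperplane through $a/2$ cuts this set into two
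halves $E_+$ and $E_-=a-E_+$. The Fourier transforms of $\mathbf 1_{E_+}$ and
$\mathbf 1_{E_-}$ have the same modulus, and we take $f=\mathbf 1_{E_+}/m$ and
$g=\mathbf 1_{E_-}/m$.
\end{proof}

We next show that an exponential filter requires a doubly exponentially small mask. The
construction adapts the Gaussian counterexamples of Alaifari and Wellershoff \cite{AW}.

\begin{proposition}\label{prop:slow}
Let $m$ and $e^tm$ be bounded. Assume that $|m(t)|\ge \delta e^{-C\cosh bt}$ with
$\delta,C>0$ and $0<b<1$. Then $(m,e^tm)$ does not do phase retrieval.
\end{proposition}

\begin{proof}
Choose $M$ with $C':=M\cos(b\pi/2)>C$ and let $h(\zeta)=e^{-M\cosh b\zeta}$. For
$|\sigma|\le\pi/2$ we have $|h(t+i\sigma)|\le e^{-C'\cosh bt}$. Hence
\[
f_\pm(t)=\frac{h(t+i\pi/2)\pm i\,h(t-i\pi/2)}{m(t)}
\]
belong to $L^2(\R)$. Let $H(z)=\int_\R h(t)e^{zt}\,dt$, which is entire with $H(0)>0$.
Shifting the line of integration gives
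\[
\int_\R m(t)f_\pm(t)e^{zt}\,dt=H(z)e^{-i\pi z/2}\bigl(1\pm ie^{i\pi z}\bigr).
\]
These two functions are not proportional. They have the same modulus when $\Re z\in\Z$,
since $e^{i\pi z}$ is then real. The lines $\Re z=0$ and $\Re z=1$ give the two patterns.
\end{proof}

\begin{remark}\label{rk:threshold}
If $0<|m|\le C\gamma_1$, then $(m,e^tm)$ does phase retrieval: apply Proposition
\ref{prop:two} to $mf/\gamma_1$ and $mg/\gamma_1$. Together with Proposition
\ref{prop:slow}, this shows that for $m(t)=e^{-\cosh bt}$, $b>0$, the pair $(m,e^tm)$ does
phase retrieval exactly when $b\ge1$.
\end{remark}

\subsection{An extension to higher dimensions}
Let $\ff_y$ be the partial Fourier transform in $y\in\R^n$, with dual variable $\eta$.
Masks that depend on $x$ alone leave one unknown phase for each $\eta$. This slicing step
is also the starting point in \cite{JR}.

\begin{lemma}\label{lem:slice}
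Assume that $m_1,\dots,m_N$ do phase retrieval on $L^2(\R)$. Let
$f,g\in L^2(\R\times\R^n)$ satisfy $|\ff[m_j(x)f]|=|\ff[m_j(x)g]|$ for all $j$. Then there
is a Borel function $c:\R^n\to\T$ such that
\[
\ff_yg(x,\eta)=c(\eta)\,\ff_yf(x,\eta)\qquad\text{for a.e. }(x,\eta).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, for almost every $\eta$ the functions $u_\eta=\ff_yf(\cdot,\eta)$ and
$v_\eta=\ff_yg(\cdot,\eta)$ lie in $L^2(\R)$ and have the same $N$ patterns. So $v_\eta$ is
a unimodular multiple of $u_\eta$. Take
$c(\eta)=\langle v_\eta,u_\eta\rangle/\|u_\eta\|^2$ if $u_\eta\ne0$ and $c(\eta)=1$
otherwise, and modify $c$ on a null set.
\end{proof}

Instead of repeating this in each variable, we move a Gaussian window along the moment
curve. Different values of $x$ then test the unknown phase in different directions.

\begin{proposition}\label{prop:double}
If $m_1,\dots,m_N$ do phase retrieval on $L^2(\R)$, then the $2N$ masks
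\[
m_j(x)\Gamma(y),\qquad m_j(x)\Gamma\bigl(y-p(x)\bigr),\qquad j=1,\dots,N,
\]
do phase retrieval on $L^2(\R\times\R^n)$.
\end{proposition}

\begin{proof}
Let $f,g$ have the same $2N$ patterns. We choose representatives such that $f(x,\cdot)$
and $g(x,\cdot)$ are in $L^2(\R^n)$ for every $x$. Define the entire function
\[
F_x(z)=\int_{\R^n}f(x,y)\Gamma(y)e^{-2\pi i y\cdot z}\,dy,\qquad z\in\C^n,
\]
and define $G_x$ from $g$ in the same way. For $a\in\R^n$ we have
$\Gamma(y-a)=\Gamma(a)\Gamma(y)e^{2\pi a\cdot y}$, so the Fourier transform of
$\Gamma(\cdot-a)f(x,\cdot)$ is $\Gamma(a)F_x(\eta+ia)$.

We apply Lemma \ref{lem:slice} twice, after multiplying $f$ and $g$ by $\Gamma(y)$ and by
$\Gamma(y-p(x))$ respectively. This yields $c_0,c_1:\R^n\to\T$ and a set $X\subset\R$ of
full measure such that, for each $x\in X$ and almost every $\eta$,
\begin{equation}\label{eq:c01}
G_x(\eta)=c_0(\eta)F_x(\eta),\qquad
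G_x\bigl(\eta+ip(x)\bigr)=c_1(\eta)F_x\bigl(\eta+ip(x)\bigr).
\end{equation}
Let $E=\{x\in X:F_x\not\equiv0\}$. For $x\in X\setminus E$ both $F_x$ and $G_x$ vanish
identically. If $E$ is null then $f=g=0$, so we assume that $E$ has positive measure and
fix $x_0\in E$.

Recall that a nonzero entire function is nonzero almost everywhere on $\R^n$. The first
identity in \eqref{eq:c01} thus shows that the meromorphic function $W=G_x/F_x$ is the
same for all $x\in E$, and that $|W|=1$ a.e.\ on $\R^n$. The second shows that
$W(\cdot+ip(x))$ is also the same for all $x\in E$. Therefore the group
\[
\Pi=\{a\in\R^n:\ W(\cdot+ia)=W\}
\]
contains $p(x)-p(x_0)$ for every $x\in E$. It is closed, because $a\in\Pi$ means that
\begin{equation}\label{eq:period}
G_{x_0}(z+ia)F_{x_0}(z)=G_{x_0}(z)F_{x_0}(z+ia)\qquad\text{for all }z\in\C^n.
\end{equation}

Suppose that $\Pi\neq\R^n$. By the structure of the closed subgroups of $\R^n$, there is
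then $\theta\in\R^n\setminus\{0\}$ with $\theta\cdot a\in\Z$ for all $a\in\Pi$. The
nonconstant polynomial $\theta\cdot(p(x)-p(x_0))$ takes integer values on $E$, so $E$ is
countable, a contradiction.

Hence \eqref{eq:period} holds for all $a\in\R^n$, and by analytic continuation for all
$a\in\C^n$. So $W$ is a constant $c\in\T$. We obtain $G_x=cF_x$ for every $x\in X$, that
is, $g=cf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(ii)}]
The statement on four masks follows from Propositions \ref{prop:two} and
\ref{prop:double}. For $d=2$, consider the three masks
\[
\gamma_1(x)\gamma_1(y),\qquad\gamma_2(x)\gamma_1(y),\qquad\gamma_1(x)\gamma_2(y).
\]
Let $f\ne0$ and $g$ have the same patterns, and let $F,G$ be the Fourier transforms of
$\gamma_1(x)\gamma_1(y)f$ and $\gamma_1(x)\gamma_1(y)g$. Lemma \ref{lem:slice}, used in each
of the two variables, gives unimodular functions $c,\tilde c$ with
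$G(\xi,\eta)=c(\eta)F(\xi,\eta)=\tilde c(\xi)F(\xi,\eta)$ a.e. As $F$ is real analytic and
not identically zero, $c(\eta)=\tilde c(\xi)$ a.e. Thus $c$ is a.e.\ constant and $g=cf$.
\end{proof}

\begin{question}
By Theorem \ref{th:main}, the minimal number of masks is $2$ or $3$ for $d=2$, and $2$, $3$
or $4$ for $d\ge3$. What is its exact value?
\end{question}

\section{Phase Masks}\label{sec:phase}

A phase mask has no smoothing effect, so the patterns need not be analytic and may vanish
on large sets. We will use the first four masks in \eqref{eq:eight} to show that
$\hat g=c\hat f$ on some interval, and the other four to pass from this interval to the
whole line. We repeatedly use the bounds
\begin{equation}\label{eq:elem}
s/2\le|e^{\pm is}-1|\le s,\qquad 0\le s\le1.
\end{equation}

\subsection{Eight Measurements}
For $f,g\in L^2(\R)$, let $\mm(f,g)$ be the set of all masks $\mu$ with
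$|\ff[\mu f]|=|\ff[\mu g]|$ a.e. We write $D=\frac{i}{2\pi}\frac{d}{d\xi}$, so that
$\ff[tu]=D\hat u$. The first lemma produces decaying masks from phase masks. It rests on
the classical energy balance for a first order all-pass filter.

\begin{lemma}\label{lem:allpass}
Let $a\in\R$. If $\mu$ and $\mu\beta_a$ belong to $\mm(f,g)$, then so do
\[
\frac{\mu}{t-a+i}\qquad\text{and}\qquad\frac{(t-a)\mu}{t-a+i}.
\]
\end{lemma}

\begin{proof}
The functions $F=\ff[\mu f/(t-a+i)]$ and $G=\ff[\mu g/(t-a+i)]$ lie in the Sobolev space
$H^1(\R)$. The hypothesis says that $|(D-a\pm i)F|=|(D-a\pm i)G|$ a.e.\ for both signs. Now
\[
|(D-a\pm i)F|^2=|(D-a)F|^2+|F|^2\pm\frac1{2\pi}\bigl(|F|^2\bigr)',
\]
and the same holds for $G$. Taking the difference of the two signs, we see that the
absolutely continuous function $|F|^2-|G|^2$ is constant. It is integrable, hence zero.
Taking the sum then gives $|(D-a)F|=|(D-a)G|$ a.e.
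\end{proof}

This allows us to use the polarization argument of Jaming and Rathmair \cite{JR} locally.

\begin{lemma}\label{lem:local}
Let $f\ne0$ and assume that $1,\beta_0,\beta_1,\beta_0\beta_1\in\mm(f,g)$. Then there is
$c\in\T$ such that the Fourier transform of $(g-cf)/(t+i)$ vanishes on a nonempty open
interval.
\end{lemma}

\begin{proof}
Lemma \ref{lem:allpass} with $a=0$ and $\mu\in\{1,\beta_1\}$ shows that $\mm(f,g)$ contains
$1/(t+i)$ and $t/(t+i)$, as well as their products with $\beta_1$. Put
$q(t)=(t+i)(t-1+i)$. A second application, with $a=1$, shows that $\mm(f,g)$ contains
$1/q$, $(t-1)/q$ and $t/q$.

The functions $F=\ff[f/q]$ and $G=\ff[g/q]$ are of class $C^1$, and we have found that
\[
|F|=|G|,\qquad|DF|=|DG|,\qquad|DF-F|=|DG-G|.
\]
Expanding the square of the last identity gives $\Im(F'\bar F)=\Im(G'\bar G)$.
Differentiating the square of the first gives $\Re(F'\bar F)=\Re(G'\bar G)$. On an open
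interval where $F$ has no zero we thus have $F'/F=G'/G$, so $G=cF$ there with $c\in\T$. It
remains to apply $D-1+i$ to $G-cF$.
\end{proof}

We also need the standard fact that exponential decay on one side is incompatible with a
gap in the spectrum.

\begin{lemma}\label{lem:gap}
Let $u\in L^2(\R)$ be such that $e^{at}u\in L^2(\R)$ for some real $a\neq0$. If $\hat u$
vanishes a.e.\ on a nonempty open interval, then $u=0$.
\end{lemma}

\begin{proof}
Take a nonzero $\rho\in C_c^\infty(\R)$ supported so close to $0$ that $\hat u*\rho$ still
vanishes on an interval, and let $v=u\,\ff^{-1}\rho$. Both $v$ and $e^{at}v$ are
integrable. So $\hat v=\hat u*\rho$ extends to a function that is continuous on the closed
strip between $\R$ and $\R+ia/2\pi$ and holomorphic inside. It vanishes on a boundary
segment, hence everywhere by Schwarz reflection. Thus $v=0$, and $u=0$ because
$\ff^{-1}\rho\ne0$ a.e.
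\end{proof}

We are ready to prove Theorem \ref{th:phase}\,(i).

\begin{proposition}\label{prop:eight}
If $\mm(f,g)$ contains the eight masks \eqref{eq:eight}, then $g=cf$ for some $c\in\T$.
\end{proposition}

\begin{proof}
We may assume that $f\ne0$. Set
\[
u=\frac{g+f}{t+i},\qquad w=\frac{g-f}{t+i}.
\]
By Lemma \ref{lem:local}, after multiplying $g$ by a unimodular constant we may assume that
$\hat w=0$ on a nonempty open interval $I$. If $w=0$ we are done, so let $w\ne0$. By
\eqref{eq:elem}, the functions $\nu_\pm-1$ have Gaussian decay and no zeros. Hence
\[
E_\pm=\ff[(\nu_\pm-1)w]
\]
are nonzero entire functions. On $I$ they coincide with $\ff[\nu_\pm w]$.

\smallskip
\noindent\emph{Step 1: $\Im(E_\pm'\overline{E_\pm})$ is not identically zero on $\R$.}
Suppose that it is, for one of the signs. Then $E_\pm$ has constant argument on some
interval, so by analyticity a unimodular multiple of $E_\pm$ is real on $\R$. This implies
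that $|(\nu_\pm-1)w|$ is even. By \eqref{eq:elem},
\[
|w(t)|\le2\,\frac{\Gamma(t\pm1)}{\Gamma(t\mp1)}\,|w(-t)|=2e^{\mp4\pi t}|w(-t)|
\qquad\text{a.e.}
\]
Lemma \ref{lem:gap} gives $w=0$, a contradiction.

These two functions are real analytic, so we can shrink $I$ and assume that neither has a
zero in $I$. In particular $E_+$ and $E_-$ have no zero in $I$.

\smallskip
\noindent\emph{Step 2: there are $r_\pm\in\R$ such that the Fourier transforms of
$v_\pm=\nu_\pm(u-ir_\pm w)$ vanish on $I$.}
Fix a sign and drop it from the notation. Let $Y=\ff[\nu u]\in H^1(\R)$. By Lemma
\ref{lem:allpass}, the masks $\nu/(t+i)$ and $t\nu/(t+i)$ belong to $\mm(f,g)$. Since
$|A|^2-|B|^2=\Re\bigl((A+B)\overline{(A-B)}\bigr)$, it follows that
\[
\Re(Y\bar E)=0\qquad\text{and}\qquad\Re(Y'\overline{E'})=0\qquad\text{a.e.\ on }I.
\]
By the first identity, $Y=irE$ on $I$, where $r$ is a real and locally absolutely
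continuous function. The second then reads
\[
0=\Re\bigl(ir'E\overline{E'}+ir|E'|^2\bigr)=r'\,\Im(E'\bar E).
\]
By Step 1, $r$ is constant on $I$. This proves the claim.

\smallskip
\noindent\emph{Step 3: conclusion.}
From $\overline{\nu_\pm}\,v_\pm=u-ir_\pm w$ we get
\[
(1-\overline{\nu_+})v_+-(1-\overline{\nu_-})v_-=v_+-v_-+i(r_+-r_-)w.
\]
The Fourier transform of the right-hand side vanishes on $I$, and the left-hand side stays
in $L^2$ after multiplication by $e^t$. By Lemma \ref{lem:gap} both sides are zero. With
\eqref{eq:elem} this gives
\[
|v_+(t)|\le2\,\frac{\Gamma(t+1)}{\Gamma(t-1)}\,|v_-(t)|=2e^{-4\pi t}|v_-(t)|
\qquad\text{a.e.}
\]
One more use of Lemma \ref{lem:gap} shows that $v_+=0$. So $g+f=ir_+(g-f)$, which means
that $g=-\frac{1+ir_+}{1-ir_+}f$. This factor has modulus one.
\end{proof}

\subsection{An extension to higher dimensions}
In Proposition \ref{prop:double} the unknown phase was meromorphic. Here it is only
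measurable, and the group of periods is replaced by the following lemma. Its proof borrows
the method of refinements that Christ \cite{Ch} introduced for averages along the moment
curve.

\begin{lemma}\label{lem:atom}
Let $A\subset\R^n$ and $S\subset\R\times A$ be Borel sets, with $S$ of positive measure. Let
$c,\tilde c:\R^n\to\T$ be Borel functions such that
\[
c(\eta)=\tilde c\bigl(\eta+p(x)\bigr)\qquad\text{for all }(x,\eta)\in S.
\]
Then $c$ is constant on a Borel subset of $A$ of positive measure.
\end{lemma}

\begin{proof}
Let $\pi_k(x,\eta)=\eta$ for even $k$ and $\pi_k(x,\eta)=\eta+p(x)$ for odd $k$. The fibres
of these maps are curves parametrized by $x$, and we equip them with the measure $dx$. By
hypothesis, $c(\eta)$ takes the same value at any two points of $S$ that lie on a common
fibre.

Put $S_0=S$. For $1\le k\le2n$, let $S_k$ be the set of points of $S_{k-1}$ whose
$\pi_k$-fibre meets $S_{k-1}$ in positive measure. The map
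$(x,\eta)\mapsto(x,\pi_k(x,\eta))$ preserves Lebesgue measure. So by Fubini's theorem $S_k$
is a Borel set and $S_{k-1}\setminus S_k$ is null. In particular, we can pick
$(x_0,\eta_0)\in S_{2n}$.

Starting from this point, we move along its $\pi_{2n}$-fibre to a point
$(x_1,\eta_0)\in S_{2n-1}$. We then move along a $\pi_{2n-1}$-fibre to a point
$(x_2,\eta_0+p(x_1)-p(x_2))\in S_{2n-2}$, and so on until we reach $S_0$. At each step the
admissible values of the new parameter form a set of positive measure. Hence the admissible
$(x_1,\dots,x_{2n})$ form a Borel set $\Omega\subset\R^{2n}$ of positive measure. The
$\eta$-coordinate of the last point is
\[
\Psi(x_1,\dots,x_{2n})=\eta_0+\sum_{k=1}^{2n}(-1)^{k+1}p(x_k).
\]
The value of $c$ does not change along the way, so $\Psi$ maps $\Omega$ into
\[
A'=\{\eta\in A:c(\eta)=c(\eta_0)\}.
\]

The determinant of $p'(x_1),\dots,p'(x_n)$ is a nonzero multiple of the Vandermonde
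determinant. So $\Psi$ is a submersion on an open set of full measure, and the preimage of
a null set under $\Psi$ is null. Therefore $A'$ is not null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:phase}\,{\rm(ii)}]
Let $f,g\in L^2(\R^d)$ have the same $48$ patterns. Write $\omega_0=1$,
$\omega_1=e^{i\Gamma}$ and $\omega_2=e^{i\Gamma^2}$, as functions of $y$, and put
$U_j=\ff_y[\omega_jf]$ and $V_j=\ff_y[\omega_jg]$. Multiplication by
$e^{2\pi ip(x)\cdot y}$ translates the variable $\eta$ by $p(x)$. So Proposition
\ref{prop:eight} and Lemma \ref{lem:slice} give Borel functions $c_j,\tilde c_j:\R^n\to\T$
with
\begin{equation}\label{eq:UV}
V_j(x,\eta)=c_j(\eta)U_j(x,\eta)=\tilde c_j\bigl(\eta+p(x)\bigr)U_j(x,\eta)
\qquad\text{a.e.}
\end{equation}

Fix $j$. We claim that every Borel set $A\subset\R^n$ of positive measure contains a Borel
set $A'$ of positive measure such that $V_j=\lambda_jU_j$ a.e.\ on $\R\times A'$, for some
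constant $\lambda_j\in\T$. This is clear from \eqref{eq:UV} if $U_j=0$ a.e.\ on
$\R\times A$. Otherwise we take Borel representatives and apply Lemma \ref{lem:atom} to the
set of points of $\R\times A$ at which $U_j\ne0$ and \eqref{eq:UV} holds.

Using the claim for $j=0,1,2$ in turn, we find one set $A$ of positive measure and
constants $\lambda_j\in\T$ such that the three functions $w_j=\omega_j(g-\lambda_jf)$
belong to the space
\[
\mathcal N=\{w\in L^2(\R^d):\ \ff_yw=0\text{ a.e.\ on }\R\times A\}.
\]
This space has the following property:
\begin{equation}\label{eq:N}
w\in\mathcal N\quad\text{and}\quad w/\Gamma(y)\in L^2(\R^d)
\qquad\Longrightarrow\qquad w=0.
\end{equation}
Indeed, for almost every $x$ the function $\ff_yw(x,\cdot)$ is then real analytic and
vanishes on a set of positive measure.

Suppose first that $\lambda_j=\lambda_k$ for some $j\ne k$. By \eqref{eq:elem}, property
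\eqref{eq:N} applies to $w_j-w_k=(\omega_j-\omega_k)(g-\lambda_jf)$. As
$\omega_j(y)\ne\omega_k(y)$ for $y\neq0$, we get $g=\lambda_jf$.

Otherwise the numbers $\alpha_0=\lambda_1-\lambda_2$, $\alpha_1=\lambda_2-\lambda_0$ and
$\alpha_2=\lambda_0-\lambda_1$ are nonzero. They satisfy
$\sum\alpha_j=\sum\alpha_j\lambda_j=0$, so that $\sum\alpha_j\overline{\omega_j}\,w_j=0$.
Hence
\[
\alpha_1(1-\overline{\omega_1})w_1+\alpha_2(1-\overline{\omega_2})w_2
=\sum_{j=0}^2\alpha_jw_j\in\mathcal N.
\]
By \eqref{eq:elem} and \eqref{eq:N}, this function is zero. Using \eqref{eq:elem} again, we
obtain $|w_1|\le2|\alpha_2/\alpha_1|\,\Gamma(y)\,|w_2|$. Now \eqref{eq:N} applies to $w_1$
itself, and we conclude that $g=\lambda_1f$.
\end{proof}

\begin{question}
What is the least number of phase masks that do phase retrieval on $L^2(\R)$? In
particular, is there a unitary Fourier multiplier $U$ such that $(\Id,U)$ does phase
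retrieval?
\end{question}

\end{document}
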